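\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\IND}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{Sharp conditions for quantum mixing on large Schreier graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Letrouit and Sabri proved quantum mixing for strongly convergent Schreier graphs, assuming absolutely continuous spectrum, the rapid decay property and a fourth moment bound on the resolvent. We replace these three assumptions by one condition which is necessary and sufficient for quantum weak mixing. For linear groups and hyperbolic groups, it says that the quantum walk on the Cayley graph spends a vanishing fraction of its time in each amenable subgroup.

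On free groups we settle this condition for every self-adjoint element of the group algebra: it holds exactly when the support is not contained in a cyclic subgroup. In this case we also replace strong convergence by a weaker expansion property, which is satisfied by the congruence graphs of $\SL_2(\F_\ell)$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Shnirelman's theorem \cite{Shn} relates a classical system to the shape of its eigenstates: if the geodesic flow of a compact manifold is ergodic, then most Laplace eigenfunctions equidistribute. Zelditch \cite{Zel} showed that weak mixing of the flow also makes the matrix elements between different energies small. These phenomena are called quantum ergodicity and quantum weak mixing.

On graphs, the high energy limit is replaced by a large size limit. Quantum ergodicity was proved for locally tree-like regular expanders in \cite{ALM}, for anisotropic nearest neighbor weights in \cite{An}, for general tree limits with absolutely continuous spectrum in \cite{AS}, and for periodic graphs in \cite{MS}. Away from trees, expansion and absolute continuity are not enough \cite{McK}. For quantum mixing on large hyperbolic surfaces, see \cite{HLMSU} and the references there.

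Bordenave, Letrouit and Sabri \cite{BLS} treated Schreier graphs of a general finitely generated group. Their result for unrestricted observables \cite[Theorem 1.7]{BLS} is, to our knowledge, the most general one available. It has four assumptions: strong convergence, a bounded and positive spectral density, the rapid decay property, and a fourth moment bound on the resolvent. They verify the last one for operators adapted to a free product or covering tree structure, and for some highly symmetric graphs.

This paper improves their theorem in two ways. First, we determine exactly when its conclusion holds under strong convergence (Theorem \ref{t:crit}). Second, on free groups, we prove the conclusion for all finite range operators with non-cyclic support, with no spectral assumption and without strong convergence (Theorem \ref{t:free}).

\subsection{Setup}

\paragraph{Cayley and Schreier graphs.}
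Let $\Gamma$ be a finitely generated group with unit $e$, word length $|\cdot|$ and left regular representation $\lambda$. Along a sequence of integers $N$, let $\rho_N:\Gamma\to S_N$ be permutation representations, acting on $\C^N$. \emph{We always assume that $\rho_N$ converges in distribution to $\lambda$}, that is, $N^{-1}\Tr\rho_N(g)\to0$ for all $g\ne e$. This is the Benjamini--Schramm convergence of the Schreier graphs to the Cayley graph. The convergence is \emph{strong} if moreover $\|\rho_N(q)_{|1^\perp}\|\to\|\lambda(q)\|$ for all $q\in\C[\Gamma]$.

Fix $p=p^*\in\C[\Gamma]$ and set $P=\lambda(p)$, $P_N=\rho_N(p)$ and $R^z=(P-z)^{-1}$. For an operator $A$ on $\ell^2(\Gamma)$, write $A_g=\langle\delta_g,A\delta_e\rangle$. Let $\mu$ be the spectral measure of $P$ at $\delta_e$. Let $(\varphi_\alpha)$ be any orthonormal eigenbasis of $P_N$, with eigenvalues $(\lambda_\alpha)$, and let $\Lambda_I=\{\alpha:\lambda_\alpha\in I\}$. The empirical eigenvalue distribution $\mu_N$ converges weakly to $\mu$, since its moments do. A compact interval $I$ is \emph{admissible} if $\mu(I)>0$ and its endpoints are not atoms of $\mu$. It may contain the whole spectrum.

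\paragraph{Quantum ergodicity and quantum mixing.}
A \emph{sequence of observables} is a sequence
\[
K_N=\sum_{t\in T}\diag(k_{N,t})\rho_N(t),\qquad k_{N,t}\in\C^N,\quad\|k_{N,t}\|_\infty\le1,
\]
where $T\subset\Gamma$ is finite and fixed. Its average is $\langle K_N\rangle=\sum_t\langle k_{N,t}\rangle\rho_N(t)$, where $\langle k\rangle=N^{-1}\sum_xk(x)$. The $T$-local matrices of \cite{BLS} have this form, with the same average up to $o(1)$ in norm. We record the matrix elements in the measure
\[
M_N=\frac1N\sum_{\alpha,\beta}\big|\langle\varphi_\beta,(K_N-\langle K_N\rangle)\varphi_\alpha\rangle\big|^2\,\delta_{(\lambda_\alpha,\lambda_\beta)} .
\]
\emph{Quantum weak mixing} holds in $I$ if, for every $\tau\in\R$,
\begin{equation}\label{WM}
\lim_{\eta\to0}\limsup_{N\to\infty}M_N\big(\{(x,y)\in I^2:|y-x-\tau|\le\eta\}\big)=0 .
\end{equation}
For admissible $I$, the case $\tau=0$ implies \emph{quantum ergodicity} for every choice of eigenbases:
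\begin{equation}\label{QE}
\lim_{N\to\infty}\frac1{|\Lambda_I|}\sum_{\alpha\in\Lambda_I}\big|\langle\varphi_\alpha,(K_N-\langle K_N\rangle)\varphi_\alpha\rangle\big|^2=0 .
\end{equation}
With $J_E^\eta=[E-\eta,E+\eta]$, \emph{small scale quantum mixing} holds in $I$ if
\begin{equation}\label{SM}
\lim_{\eta\to0}\limsup_{N\to\infty}\sup_{E_1,E_2\in I}\frac{N}{|\Lambda_{J_{E_1}^\eta}|}M_N(J_{E_1}^\eta\times J_{E_2}^\eta)=0 .
\end{equation}

We say that (AC) holds in $I$ if $\mu$ has a density bounded above and away from zero in a neighborhood of $I$. Theorem 1.7 of \cite{BLS} gives \eqref{WM}--\eqref{SM} for all observables under strong convergence, (AC), the rapid decay (RD) property with some exponent $C_1$, and
\begin{equation}\label{M4}
\lim_{\eta\to0}\sup_{E\in I}\ \eta^2\sum_g|(\Im R^{E+i\eta})_g|^4|g|^b=0\qquad\text{for some }b>2C_1+1 .
\end{equation}

\subsection{Quantum mixing under strong convergence: a characterization}

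The quantum walk started at $e$ with energy in $I$, and its mean occupation measure over times of order $1/\eta$, are
\[
\psi_u=e^{iuP}\IND_I(P)\delta_e,\qquad
\nu_\eta(g)=\frac\eta2\int_\R e^{-\eta|u|}\,|\psi_u(g)|^2\,du .
\]
The measure $\nu_\eta$ has mass $\mu(I)$. If $\mu(J)>0$, we also consider the probability measure $\kappa_J(g)=|\IND_J(P)_g|^2/\mu(J)$.

\begin{theorem}\label{t:crit}
Assume that $\rho_N$ converges strongly, and let $I$ be admissible. Consider the following statements.
\begin{itemize}
\item[(i)] Quantum weak mixing \eqref{WM} holds in $I$ for every sequence of observables.
\item[(ii)] $\|\lambda(\nu_\eta)\|\to0$ as $\eta\to0$.
\item[(iii)] For every amenable subgroup $H\le\Gamma$, $\nu_\eta(H)\to0$ as $\eta\to0$.
\end{itemize}
Then (i) and (ii) are equivalent, and they imply (iii). If $\Gamma$ is hyperbolic, or linear over some field, then all three are equivalent.

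Moreover, for any $\Gamma$, if (AC) holds in $I$, then \eqref{SM} holds for every sequence of observables if and only if
\begin{equation}\label{crit2}
\lim_{\eta\to0}\sup_{E\in I}\|\lambda(\kappa_{J_E^\eta})\|=0 .
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem 1.7]{BLS} imply \eqref{crit2}, see Remark \ref{r:BLS}, so that theorem is a special case. For $H=\{e\}$, condition (iii) says that $\mu$ has no atom in $I$, by Wiener's lemma. Thus, on linear and hyperbolic groups, the only obstructions are eigenvalues and waves guided by an amenable subgroup. No rate and no uniformity in $H$ are required in (iii).

\subsection{Quantum mixing for restricted classes of observables}

The same method applies to Theorems 1.3 and 1.5 of \cite{BLS}, which do not assume strong convergence. Observables are \emph{asymptotically uncorrelated} if, for each $t\in T$, the centered vector $k_N=k_{N,t}-\langle k_{N,t}\rangle$ satisfies $\limsup_NN^{-1}|\langle k_N,\rho_N(g)k_N\rangle|\to0$ as $|g|\to\infty$.

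\begin{theorem}\label{t:weak}
Assume only convergence in distribution, and let $I$ be admissible.
\begin{itemize}
\item[(a)] There are subspaces $H_N\subset\C^N$ of dimension $o(N)$, independent of $p$, $I$ and $T$, with the following property. For observables with all $k_{N,t}\in H_N^\perp$, condition (ii) implies \eqref{WM}, and (AC) together with \eqref{crit2} implies \eqref{SM}.
\item[(b)] If $\mu$ has no atom in $I$, then \eqref{WM} holds for asymptotically uncorrelated observables.
\end{itemize}
\end{theorem}

\subsection{Quantum mixing on free groups}

\begin{definition}
Let $\Gamma$ be free. The sequence $(\rho_N)$ is \emph{totally expanding} if, for all non-commuting $a,b\in\Gamma$ and all $m\ge1$,
\[
\liminf_{N\to\infty}\ \min_\Pi\big(\|[\rho_N(a),\Pi]\|+\|[\rho_N(b),\Pi]\|\big)>0,
\]
where $\Pi$ ranges over the orthogonal projections of rank $m$ with range in $1^\perp$.
\end{definition}

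Strong convergence implies total expansion (Proposition \ref{p:exp}). Unlike strong convergence, total expansion does not ask for optimal spectral gaps.

\begin{theorem}\label{t:free}
Let $\Gamma$ be free, and let $p=p^*\in\C[\Gamma]$ be any element whose support is not contained in a cyclic subgroup. There is a finite set $D\subset\R$, depending only on $p$, such that the following holds.
\begin{itemize}
\item[(a)] For every compact $I\subset\R\setminus D$ there are $C,c>0$ such that
\[
|R_g^{E+i\eta}|\le Ce^{-c|g|}\qquad(g\in\Gamma,\ E\in I,\ 0<\eta<c).
\]
Consequently the limit in \eqref{M4} vanishes for every $b>0$.
\item[(b)] Assume that $(\rho_N)$ is totally expanding. Then, for every sequence of observables, \eqref{WM} and \eqref{QE} hold in every admissible interval, and \eqref{SM} holds in every compact interval contained in $\mathrm{sp}(P)\setminus D$.
\end{itemize}
Conversely, if the support of $p$ lies in a cyclic subgroup, then for every $(\rho_N)$ and every admissible $I$, some sequence of observables violates \eqref{WM}.
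\end{theorem}

The weights of $p$ may be complex and its range is arbitrary. In particular, the theorem covers all Cayley graphs of non-abelian free groups.

\subsection{Applications of the main theorems}

The following consequences are proved in Section \ref{s:app}.
\begin{itemize}
\item Theorem \ref{t:free} applies to every self-adjoint polynomial with non-cyclic support in independent uniform permutation matrices.
\item It also applies to free subgroups of $\SL_2(\Z)$ acting on $\SL_2(\F_\ell)$ or on $\mathbb P^1(\F_\ell)$. As far as we know, strong convergence of these actions is open.
\item On Cayley graphs of hyperbolic groups with many automorphisms, absence of atoms already implies (iii).
\item Condition (ii) holds in examples where RD fails, and Theorem \ref{t:weak}(b) applies to all non-constant $p$ on orientable surface groups.
\end{itemize}

\subsection{Further discussion and open questions}

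\emph{The fourth moment condition.} It is expected in \cite{BLS} that (AC) implies \eqref{M4} on many non-amenable groups, and possibly on all. Theorem \ref{t:free}(a) confirms this on free groups, for non-cyclic supports and away from finitely many energies. Section \ref{s:nec} shows that it is false on $\Z_2*\Z$, even when the support of $p$ generates the group.

\emph{The one percent property.} Becker and Breuillard \cite{BB} ask whether, on a linear group, $\|\lambda(\nu)\|\ge\varepsilon$ forces a probability measure $\nu$ to give mass $\delta(\varepsilon)>0$ to a coset of an amenable subgroup. Breuillard and Jacob\'e de Naurois \cite{BJ} prove this for fully residually free groups. We do not answer the question. We prove a non-uniform version for all linear and hyperbolic groups (Proposition \ref{p:cover}), which suffices because $\lambda(\nu_\eta)$ is monotone in $\eta$. Condition (iii) is modeled on Popa's non-intertwining condition \cite{Popa}.

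\emph{What remains open.} We cannot verify (iii) for the standard Cayley graph of a surface group. Theorem \ref{t:crit} reduces this case to showing that the walk escapes from each cyclic subgroup. We do not treat matrix coefficients or rates of convergence.

\subsection{Organization of the paper}

Section \ref{s:pd} expresses quantum mixing through positive definite functions, and Section \ref{s:temp} studies these functions on linear and hyperbolic groups. Theorems \ref{t:crit} and \ref{t:weak} are proved in Section \ref{s:crit}, and Theorem \ref{t:free} in Section \ref{s:free}. Sections \ref{s:app} and \ref{s:nec} contain the applications and two counterexamples.

\section{Quantum mixing and positive definite functions}\label{s:pd}

\subsection{A trace estimate}

By the triangle inequality, it suffices to prove \eqref{WM} and \eqref{SM} when
\[
K_N=\diag(k_N)\rho_N(t),\qquad\langle k_N\rangle=0,\qquad\|k_N\|_\infty\le1 .
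\]
We assume this from now on, and set $\phi_N(g)=N^{-1}\langle k_N,\rho_N(g)k_N\rangle$. Since $\|K_N\|\le1$, both marginals of $M_N$ are at most $\mu_N$. For polynomials, the next lemma is the trace computation of \cite[Section 3.3]{BLS}.

\begin{lemma}\label{l:trace}
If $f_1,f_2:\R\to\C$ are bounded, Borel and continuous $\mu$-almost everywhere, then as $N\to\infty$,
\begin{equation}\label{trace}
\int f_1(x)f_2(y)\,dM_N=\sum_gf_1(P)_{t^{-1}g^{-1}t}\,f_2(P)_g\,\phi_N(g)+o(1).
\end{equation}
In particular,
\begin{equation}\label{CS}
\Big|\int f_1(x)f_2(y)\,dM_N\Big|\le\|f_1\|_{L^2(\mu)}\Big(\sum_g|f_2(P)_g|^2|\phi_N(g)|^2\Big)^{1/2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{trace} is $N^{-1}\Tr(K_Nf_1(P_N)K_N^*f_2(P_N))$. For polynomials it is the finite sum
\[
\sum_{g,h}f_1(P)_h\,f_2(P)_g\ \frac1N\Tr\big(\diag(k_N)\rho_N(tht^{-1})\diag(\bar k_N)\rho_N(g)\big).
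\]
If $tht^{-1}g\ne e$, the trace is bounded by the number of fixed points of this element, which is $o(N)$. Otherwise it equals $N\phi_N(g)$. This proves \eqref{trace} for polynomials.

By Cauchy--Schwarz, the integral in \eqref{trace} is bounded by $\|f_1\|_{L^2(\mu_N)}\|f_2\|_{L^2(\mu_N)}$. The sum is bounded by $\|f_1\|_{L^2(\mu)}\|f_2\|_{L^2(\mu)}$, because $\sum_g|f(P)_g|^2=\|f\|_{L^2(\mu)}^2$. Polynomials $f$ are dense in $L^2(\mu)$, and $\|f_j-f\|_{L^2(\mu_N)}\to\|f_j-f\|_{L^2(\mu)}$. This gives \eqref{trace} in general, and \eqref{CS} follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{l:net}
Let $I\subset\R$ be a compact set, and assume that
\begin{equation}\label{squares}
\lim_{\eta\to0}\sup_{E_1,E_2\in I}\limsup_{N\to\infty}\eta^{-1}M_N(J_{E_1}^\eta\times J_{E_2}^\eta)=0 .
\end{equation}
Then \eqref{WM} holds in $I$. If $I$ is an interval satisfying (AC), then \eqref{SM} holds too.
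\end{lemma}

\begin{proof}
Take a maximal $\eta/2$-separated subset of $I$. The strip in \eqref{WM} is covered by $O(1/\eta)$ squares $J_{E_1}^\eta\times J_{E_2}^\eta$ with $E_1,E_2$ in this finite set, which gives the first claim. For every $E\in I$, some $E'$ in the set satisfies $J_{E'}^{\eta/2}\subset J_E^\eta\subset J_{E'}^{2\eta}$. Under (AC), the first inclusion gives $|\Lambda_{J_E^\eta}|\ge cN\eta$ for all $E\in I$ and all large $N$. The second reduces the supremum in \eqref{SM} to a finite maximum.
\end{proof}

\subsection{Positivity and monotonicity}

We write $|f(P)|^2$ for the function $g\mapsto|f(P)_g|^2$, which lies in $\ell^1(\Gamma)$, and we set
\[
\omega_\eta(x)=\frac{\eta^2}{\eta^2+x^2}=\frac\eta2\int_\R e^{-\eta|u|+iux}\,du .
\]

\begin{lemma}\label{l:pos}
Let $U$ be a unitary representation of $\Gamma$. If $0\le f\le f'$ are bounded and Borel, then $0\le U(|f(P)|^2)\le U(|f'(P)|^2)$. If $\eta\le\eta'$, then $0\le U(\nu_\eta)\le U(\nu_{\eta'})$.
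\end{lemma}

\begin{proof}
Let $A=(U\otimes\lambda)(p)$, and let $B$ be right convolution by $p$ on the second tensor factor. These are commuting self-adjoint operators. For $v=\xi\otimes\delta_e$ and polynomial $f$,
\[
f(A)v=\sum_gf(P)_g\,U(g)\xi\otimes\delta_g,\qquad f(B)v=\sum_gf(P)_g\,\xi\otimes\delta_g .
\]
Hence both operators have spectral measure $\|\xi\|^2\mu$ at $v$, and the formulas extend to bounded Borel $f$. Let $m_\xi$ be the joint spectral measure of $(B,A)$ at $v$. Then
\[
\langle\xi,U(|f(P)|^2)\xi\rangle=\langle f(B)v,f(A)v\rangle=\int\overline{f(x)}f(y)\,dm_\xi ,
\]
which proves the first claim. Taking $f(x)=e^{iux}\IND_I(x)$ and averaging in $u$ gives $\langle\xi,U(\nu_\eta)\xi\rangle=\int_{I^2}\omega_\eta(y-x)\,dm_\xi$, which proves the second.
\end{proof}

\subsection{Nearly extremal observables}

The necessity of our conditions comes from Gaussian rounding, as in the $\pi/2$ theorem of Grothendieck and Nesterov \cite{Nes}.

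\begin{lemma}\label{l:signs}
There is a sequence $k_N$, with $\langle k_N\rangle=0$ and $\|k_N\|_\infty\le1$, such that
\[
\limsup_{N\to\infty}\sum_g\nu(g)\phi_N(g)\ge\frac2\pi\|\lambda(\nu)\|
\]
for every non-negative $\nu\in\ell^1(\Gamma)$ which satisfies $U(\nu)\ge0$ for all unitary representations $U$.
\end{lemma}

\begin{proof}
Let $\xi\ge0$ be a finitely supported unit vector of $\ell^2(\Gamma)$, and let $c(g)=\langle\xi,\lambda(g)\xi\rangle$. Let $\gamma$ be a standard Gaussian vector in $\R^N$, and set $X=\rho_N(\xi)\gamma$ and $k_N=\operatorname{sign}X$. Fix $g$. For all but $o(N)$ points $x$, the variables $X(x)$ and $X(g.x)$ are standard Gaussians with covariance $c(g)$. So $\mathbb E\phi_N(g)\to\frac2\pi\arcsin c(g)$.

Both $\phi_N(g)$ and $\langle k_N\rangle$ are averages of $N$ bounded variables, each independent of all but $O(1)$ of the others. Their variances are therefore $O(1/N)$. By a diagonal argument, there are deterministic sign vectors with $\langle k_N\rangle\to0$ and $\phi_N\to\frac2\pi\arcsin c$ pointwise. Replacing $k_N$ by $(k_N-\langle k_N\rangle)/(1+|\langle k_N\rangle|)$ does not change this limit.

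The function $\arcsin c-c$ is a convergent series in powers of $c$ with non-negative coefficients, so it is positive definite. Hence $\lim_N\sum_g\nu(g)\phi_N(g)\ge\frac2\pi\langle\xi,\lambda(\nu)\xi\rangle$. The operator $\lambda(\nu)$ is positive and has non-negative entries. Its norm is thus the supremum of $\langle\xi,\lambda(\nu)\xi\rangle$ over a fixed countable dense family of such $\xi$. To conclude, split the sequence of integers $N$ into infinitely many infinite subsequences, one for each $\xi$ in the family.
\end{proof}

\section{Tempered functions on linear and hyperbolic groups}\label{s:temp}

A positive definite function $\phi$ on a countable group is \emph{tempered} if $|\sum_gq_g\phi(g)|\le\phi(e)\|\lambda(q)\|$ for all finitely supported $q$, and hence for all $q\in\ell^1$. We use the following standard facts on weak containment \cite[Appendix F]{BHV}. A tempered $\phi$ is a pointwise limit of functions $g\mapsto\sum_h\langle\xi(gh),\xi(h)\rangle$ with $\xi\in\ell^2(\Gamma;\ell^2)$. The diagonal coefficients of its GNS representation, its restrictions to subgroups, and $|\phi|^2$ are again tempered.

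\begin{proposition}\label{p:cover}
Let $\Gamma$ be a hyperbolic group or a finitely generated linear group. If $\phi$ is tempered and $\varepsilon>0$, then $\Omega=\{g:|\phi(g)|\ge\varepsilon\}$ is covered by finitely many left cosets of amenable subgroups.
\end{proposition}

The proof combines Herz's majorization principle \cite{Herz} with Furstenberg's contraction argument \cite{Fur}, in the spirit of Shalom \cite{Sha}. Zariski closures of such level sets are also used in \cite{BJ}.

\subsection{Contracting sequences}

Let a countable group act by homeomorphisms on a compact metric space $X$. Suppose we are given an invariant family of non-empty closed subsets, called \emph{flats}. We assume that it contains $X$, is stable under non-empty intersections, and has chains of bounded length. A sequence $(g_n)$ is \emph{contracting} if there are flats $X_\pm\ne X$ such that, for all neighborhoods $O_\pm$ of $X_\pm$, we have $g_n(X\setminus O_-)\subset O_+$ for large $n$.

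\begin{lemma}\label{l:flat}
If $(g_n)$ is contracting, $\phi$ is tempered and $\phi(g_n)\not\to0$, then there are flats $W,W'\ne X$ such that $g_nW=W'$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We may assume $\phi(e)=1$. Let $\phi_j\to\phi$ be given by unit vectors $\xi_j$ as above. Fix $x_0\in X$, and let $m$ be a weak limit point of $m_j=\sum_h\|\xi_j(h)\|^2\delta_{hx_0}$. For continuous $f:X\to[0,1]$, insert $1=f(ghx_0)+(1-f(ghx_0))$ in the sum defining $\phi_j(g)$. Cauchy--Schwarz gives
\[
|\phi_j(g)|\le\|f\|_{L^2(m_j)}+\|1-f\|_{L^2(gm_j)} .
\]
Pass to the limit, and then approximate indicator functions in $L^2(m+gm)$. We obtain
\[
|\phi(g)|^2\le2\ov(m,gm),\qquad\text{where }\ov(m,m')=\inf_{B\text{ Borel}}\big(m(B)+m'(X\setminus B)\big).
\]
The overlap $\ov(m,m')$ is the mass of $m\wedge m'$. It is countably subadditive in each argument, and it vanishes on mutually singular pairs.

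We can write $m=\sum_Wm_W$, a countable sum over flats, where $m_W$ is carried by $W$ and vanishes on all smaller flats. Indeed, proceed by induction on the height of a flat, which is the maximal length of a chain below it. Once the flats of height less than $j$ have no remaining mass, distinct flats of height $j$ meet in null sets. So only countably many of them have positive remaining mass, and we remove the restrictions to these.

The measures $m_{W'}$ and $gm_W$ are mutually singular unless $W'=gW$. Hence
\[
|\phi(g_n)|^2\le2\sum_W\ov(m_{g_nW},g_nm_W).
\]
For large $n$, the term $W=X$ is at most $m_X(O_+)+m_X(O_-)$. It tends to $0$ because $m_X(X_\pm)=0$. Each term is at most $m_W(X)$, so by dominated convergence some term with $W\ne X$ does not tend to $0$. Then $m_{g_nW}(X)\ge c>0$ for infinitely many $n$. Only finitely many flats $W'$ satisfy $m_{W'}(X)\ge c$, and the lemma follows.
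\end{proof}

\subsection{Proof of Proposition \ref{p:cover}}

\paragraph{Hyperbolic groups.}
We may assume that $\Gamma$ is not virtually cyclic. Let $X=\partial\Gamma$, and take as flats $X$ and its points. Every sequence of distinct elements has a contracting subsequence, and stabilizers of points are virtually cyclic, possibly finite \cite{Bow}. Enumerate the countably many cosets of virtually cyclic subgroups. If no finite union covers $\Omega$, pick distinct $g_n\in\Omega$ with $g_n$ outside the first $n$ cosets. Lemma \ref{l:flat} puts infinitely many $g_n$ in one coset of a point stabilizer, a contradiction.

\paragraph{Linear groups.}
Embed $\Gamma$ in $\GL_d(\mathbb K)$, with $\mathbb K$ countable and algebraically closed. Let $Y$ be one of the finitely many irreducible components of the Zariski closure of $\Omega$. Then $\Omega\cap Y$ is dense in $Y$. Fix $g_0\in\Omega\cap Y$. The set $g_0^{-1}Y$ is irreducible and contains $e$, so it generates a connected algebraic group $G$. Since $\Omega\cap Y\subset g_0(\Gamma\cap G)$, it suffices to show that $G$ is solvable.

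Suppose not. The semisimple quotient of $G$ then provides an irreducible rational representation $\theta:G\to\SL_m(\mathbb K)$ with $m\ge2$. As $Y$ has countably many proper closed subsets, we can choose $g_n\in\Omega\cap Y$ such that every subsequence is Zariski dense in $Y$. Put $h_n=g_0^{-1}g_n$. The sequence $\theta(h_n)$ takes infinitely many values, since otherwise $\theta$ would be trivial on $g_0^{-1}Y$, and so on $G$.

The entries of the matrices in $\theta(\Gamma\cap G)$ lie in a finitely generated subring $\mathcal R$ of $\mathbb K$. By \cite[Lemma 2.1]{BG}, every infinite subset of a finitely generated integral domain is unbounded under some embedding into a local field. We thus get an embedding $\mathcal R\subset\mathbf k$ and a subsequence with $c_n^{-1}\theta(h_n)\to\Theta\ne0$ and $|c_n|\to\infty$. Necessarily $\det\Theta=0$.

Let $\Gamma\cap G$ act on $X=\mathbb P(\mathbf k^m)$, with the projective subspaces as flats. Then $(h_n)$ is contracting, with $X_-=\mathbb P(\ker\Theta)$ and $X_+=\mathbb P(\operatorname{im}\Theta)$. By polarization, $h\mapsto\phi(g_0h)$ is a linear combination of four tempered functions on $\Gamma\cap G$. One of them does not tend to $0$ along $(h_n)$. Lemma \ref{l:flat} gives proper non-zero subspaces $W,W'$ of $\mathbf k^m$ with $\theta(h_n)W=W'$ for all $n$ in an infinite set $\mathcal N$.

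By density, the $\mathbb K$-span of $\{\theta(h_n):n\in\mathcal N\}$ contains $\theta(g_0^{-1}Y)$. So it contains the identity and, by Burnside's theorem, it generates the full matrix algebra. Both facts are rank conditions on matrices with entries in $\mathcal R$, so they also hold over $\mathbf k$. The first gives $W=W'$. The second then shows that $W$ is invariant under $M_m(\mathbf k)$, which is absurd. \qed

\section{Proof of Theorems \ref{t:crit} and \ref{t:weak}}\label{s:crit}

\subsection{Sufficiency}

Apply \eqref{CS} with $f_2(y)=e^{iuy}\IND_I(y)$ and $f_1=\bar f_2$, and integrate against $\frac\eta2e^{-\eta|u|-iu\tau}du$. Dominated convergence and Jensen's inequality give
\begin{equation}\label{upper}
\int_{I^2}\omega_\eta(y-x-\tau)\,dM_N\le\Big(\sum_g\nu_\eta(g)|\phi_N(g)|^2\Big)^{1/2}+o(1).
\end{equation}
Under strong convergence, every pointwise limit point $\phi$ of $(\phi_N)$ is tempered, because $k_N\in1^\perp$. Then $|\phi|^2$ is tempered too, and so
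\begin{equation}\label{temp}
\limsup_{N\to\infty}\sum_g\nu(g)|\phi_N(g)|^2\le\|\lambda(\nu)\|\qquad\text{for all }0\le\nu\in\ell^1(\Gamma).
\end{equation}
Since $\omega_\eta\ge1/2$ on $[-\eta,\eta]$, \eqref{upper} and \eqref{temp} show that (ii) implies (i).

Under (AC), apply \eqref{CS} and \eqref{temp} to the indicators of $J_j=J_{E_j}^\eta$. This gives
\[
\limsup_NM_N(J_1\times J_2)\le C\eta\,\|\lambda(\kappa_{J_2})\|^{1/2}.
\]
So \eqref{crit2} implies \eqref{squares}, and Lemma \ref{l:net} gives \eqref{SM} and \eqref{WM}.

\begin{remark}\label{r:BLS}
Under (AC), Lemma \ref{l:pos} gives $\|\lambda(\kappa_{J_E^\eta})\|\le C\eta\|\lambda(|\Im R^{E+i\eta}|^2)\|$. The RD property gives $\|\lambda(q)\|^2\le C\sum_g|q_g|^2(1+|g|)^b$ for $b>2C_1+1$, see \cite[Lemma B.1]{BLS}. Hence (AC), RD and \eqref{M4} imply \eqref{crit2}.
\end{remark}

\subsection{Necessity}\label{s:necessity}

This part does not use strong convergence. Take $t=e$ and $k_N$ from Lemma \ref{l:signs}. By \eqref{trace} and Lemma \ref{l:pos}, for admissible $I$ and $J$,
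\[
\limsup_N\int_{I^2}\omega_\eta(y-x)\,dM_N\ge\frac2\pi\|\lambda(\nu_\eta)\|,\qquad
\limsup_N\frac N{|\Lambda_J|}M_N(J\times J)\ge\frac2\pi\|\lambda(\kappa_J)\| .
\]
Since $\omega_\eta(x)\le\IND(|x|\le\sqrt\eta)+\eta$, the first bound shows that (i) implies (ii). The second shows that \eqref{SM} implies \eqref{crit2}.

If $H$ is amenable, then $\|\lambda(\nu_\eta)\|\ge\|\lambda(\nu_\eta\IND_H)\|=\nu_\eta(H)$. So (ii) implies (iii).

\subsection{Linear and hyperbolic groups}

Assume that (ii) fails. By Lemma \ref{l:pos}, there is $\varepsilon>0$ with $\|\lambda(\nu_\eta)\|>2\varepsilon$ for all $\eta>0$. Consider the set of tempered $\phi$ with $\phi(e)=1$ and $\sum_g\nu_\eta(g)\phi(g)\ge2\varepsilon$. It is compact for pointwise convergence. By Lemma \ref{l:pos}, it is non-empty and it shrinks as $\eta$ decreases. So a single $\phi$ belongs to all these sets, and $\Omega=\{|\phi|\ge\varepsilon\}$ satisfies $\nu_\eta(\Omega)\ge\varepsilon$ for all $\eta$.

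By Proposition \ref{p:cover}, $\nu_\eta(gH)\not\to0$ for some $g$ and some amenable $H$. Let $U$ be the representation on $\ell^2(\Gamma/H)$. As $0\le U(\nu_\eta)\le1$,
\[
\nu_\eta(gH)=\langle\delta_{gH},U(\nu_\eta)\delta_H\rangle\le\langle\delta_H,U(\nu_\eta)\delta_H\rangle^{1/2}=\nu_\eta(H)^{1/2}.
\]
Hence (iii) fails. This completes the proof of Theorem \ref{t:crit}. \qed

\subsection{Proof of Theorem \ref{t:weak}}

(a) Enumerate the elements $q_1,q_2,\dots$ of $\mathbb Q(i)[\Gamma]$. Let $H_{N,j}$ be the spectral subspace of $\rho_N(q_j^*q_j)$ for $[\|\lambda(q_j)\|^2+1,\infty)$. By convergence in distribution, it has dimension $o(N)$ for each $j$. If $j_N\to\infty$ slowly enough, then $H_N=\C1+\sum_{j\le j_N}H_{N,j}$ also has dimension $o(N)$.

If $k_N\perp H_N$, every limit point $\phi$ of $(\phi_N)$, extended linearly to $\C[\Gamma]$, satisfies $\phi(q_j^*q_j)\le(\|\lambda(q_j)\|^2+1)\phi(e)$. Scaling and density give $\phi(q^*q)\le\|\lambda(q)\|^2\phi(e)$ for all $q$. Since $|\phi(q)|^2\le\phi(e)\phi(q^*q)$, the function $\phi$ is tempered. So \eqref{temp} holds, and this was the only use of strong convergence above.

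(b) For each $g$, the complex measure $B\mapsto\IND_{B\cap I}(P)_g$ has no atom, so $\nu_\eta(g)\to0$ by Wiener's lemma. Since $\limsup_N|\phi_N(g)|$ vanishes at infinity, \eqref{upper} gives \eqref{WM}. \qed

\section{Proof of Theorem \ref{t:free}}\label{s:free}

\subsection{Proof ideas}

We write $R_g^z$ as a product of matrices indexed by the letters of $g$. Such products go back to Lalley \cite{Lal}, and they form matrix systems in the sense of Kuhn and Steger \cite{KS}. If the products do not decay at some energy, then a wave travels along one periodic ray of the tree. An Ihara--Bass type lemma (compare \cite{BC}) turns this into a constraint on all finite dimensional representations of $\Gamma$, of the kind studied in \cite{KV}. We exclude it at all but finitely many energies by twisting with a non-unitary character, an idea borrowed from Thomas \cite{Tho}. Finally, we show that a failure of mixing produces a finite dimensional subspace which is almost invariant under many group elements.

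The function $g\mapsto R_g^z$ is supported on the subgroup generated by the support of $p$, which is free of finite rank $d\ge2$. Total expansion passes to this subgroup, and exponential decay in its word length implies exponential decay in that of $\Gamma$. In Sections \ref{s:prod}--\ref{s:corr}, we may therefore assume that the support of $p$ generates $\Gamma$.

\subsection{A product formula for the resolvent}\label{s:prod}

Let $S$ consist of a free basis and its inverses. Let $r=\max\{|g|:p_g\ne0\}$, and let $V$ be the space of functions supported on $\{|g|\le r\}$. For $s\in S$ and $\psi\in\ell^2(\Gamma)$, set
\[
(\psi s)(g)=\psi(gs^{-1}),\qquad(\partial_s\psi)(g)=\psi(gs)\,\IND(|gs|=|g|+1).
\]
Thus $\partial_s\psi=(\IND_{C_s}\psi)s^{-1}$, where $C_s$ is the set of reduced words ending with $s$. For $\Im z>0$ and $w\in V$, define
\[
Z_sw=(P-z)\partial_sR^zw=\partial_sw+\big([P,\IND_{C_s}]R^zw\big)s^{-1}.
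\]
A non-zero entry of $[P,\IND_{C_s}]$ joins two points on opposite sides of the edge $\{e,s\}$, at distance at most $r$ from each other. Both points are then within distance $r$ of $e$ and of $s$. Hence $Z_s=Z_s(z)$ maps $V$ to $V$, and it is an affine function of the numbers $R_g^z$ with $|g|\le2r$.

For a word $u=s_n\cdots s_1$ in $S$, not necessarily reduced, set $Z_u=Z_{s_n}\cdots Z_{s_1}$ and $|u|=n$. We identify group elements with reduced words. From the definitions, $\partial_{s^{-1}}\partial_s=0$, $\partial_s\delta_e=0$, and $\partial_t(\psi s)=\partial_t\partial_{s^{-1}}\psi$ for $t\in S\setminus\{s\}$. Therefore
\begin{equation}\label{rel}
Z_{s^{-1}}Z_s=0,\qquad Z_s(p-z\delta_e)=0,\qquad Z_t(ws)=Z_tZ_{s^{-1}}w\quad(t\ne s,\ \ w,ws\in V).
\end{equation}
In particular, $Z_u=0$ unless $u$ is reduced. With $\ell_z(w)=(R^zw)(e)$, we also have
\begin{equation}\label{prod}
(R^zw)(g)=\ell_z(Z_gw).
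\end{equation}

On a free group, the series $\sum_n(p^n)_gx^n$ is algebraic for every $p\in\C[\Gamma]$ and every $g$ (\cite{Sau}; see also \cite{Aom}). So there is a finite set $D_0\subset\R$ such that the functions $R_g^z$ with $|g|\le2r$ extend analytically from the upper half-plane across $\R\setminus D_0$. This defines $Z_s(E)$ and $\ell_E$ for $E\in\R\setminus D_0$, and \eqref{rel} still holds at $z=E$.

\begin{lemma}\label{l:IB}
Let $E\in\R\setminus D_0$ and let $\sigma:\Gamma\to\GL_n(\C)$ be a representation. If $1$ is an eigenvalue of $\sum_sZ_s(E)\otimes\sigma(s)$, then $E$ is an eigenvalue of $\sigma(p)$.
\end{lemma}

\begin{proof}
A left eigenvector is a non-zero linear map $F$, from $V$ to row vectors of length $n$, such that $F(w)=\sum_tF(Z_tw)\sigma(t)$. If $w$ and $ws$ lie in $V$, then \eqref{rel} gives
\[
F(ws)=F(Z_s(ws))\sigma(s)+\sum_tF(Z_tZ_{s^{-1}}w)\sigma(t)=F(Z_s(ws))\sigma(s)+F(Z_{s^{-1}}w).
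\]
The same identity for the pair $(ws,s^{-1})$ reads $F(w)=F(Z_{s^{-1}}w)\sigma(s)^{-1}+F(Z_s(ws))$. Comparing the two, $F(ws)=F(w)\sigma(s)$. By induction, $F(\delta_g)=F(\delta_e)\sigma(g)$ for $|g|\le r$. In particular $F(\delta_e)\ne0$. Finally, $F(\delta_e)(\sigma(p)-E)=F(p-E\delta_e)$, which vanishes by \eqref{rel}.
\end{proof}

\subsection{Exceptional energies}

A subspace of $V$ is \emph{invariant} if all $Z_s(E)$ preserve it. We call $E\in\R\setminus D_0$ \emph{exceptional} if there are an invariant subspace $V_0$, letters $s_1,s_2,\ldots\in S$ and non-zero vectors $w_0,w_1,\ldots\in V/V_0$ such that
\begin{equation}\label{ray}
Z_s(E)w_j=\IND(s=s_{j+1})\,w_{j+1}\qquad(s\in S,\ j\ge0).
\end{equation}

\begin{proposition}\label{p:exc}
There are finitely many exceptional energies.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that for each exceptional $E$ there are a cyclically reduced word $h$, with $1\le|h|\le\dim V$, and $\chi\in\C^*$ such that, for all finite dimensional representations $\sigma$,
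\begin{equation}\label{lock}
\chi\in\mathrm{sp}\,\sigma(h)\quad\Longrightarrow\quad E\in\mathrm{sp}\,\sigma(p).
\end{equation}
Any finitely many $w_j$ with pairwise distinct tails $(s_{j+1},s_{j+2},\dots)$ are linearly independent. Indeed, for large $n$, the operator $Z_{s_{j+n}\cdots s_{j+1}}$ kills all of them except $w_j$. So there are at most $\dim V$ tails. After dropping an initial segment, $(s_j)$ is periodic with minimal period $m\le\dim V$. The word $h=s_m\cdots s_1$ is cyclically reduced, since $Z_{hh}\ne0$.

The operator $Z_h$ preserves the span of $w_0,w_m,w_{2m},\dots$ and is not nilpotent there. Replace $w_0$ by an eigenvector in this span with a non-zero eigenvalue $\chi^{-1}$, and replace $w_j$ by $Z_{s_j\cdots s_1}w_0$. Then \eqref{ray} still holds, and $w_0,\dots,w_{m-1}$ are independent. If $\sigma(h)y=\chi y$ with $y\ne0$, then
\[
\sum_{j=0}^{m-1}w_j\otimes\sigma(s_j\cdots s_1)y
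\]
is a non-zero fixed vector of $\sum_sZ_s\otimes\sigma(s)$ in $(V/V_0)\otimes\C^n$. An eigenvalue on a quotient is an eigenvalue on the whole space, so Lemma \ref{l:IB} gives \eqref{lock}.

There are finitely many possible words $h$. We fix one, and show that finitely many pairs $(\chi,E)$ satisfy \eqref{lock}.

\textbf{Step 2.} Each $\chi$ allows finitely many $E$. It suffices to find one $\sigma$ with $\chi\in\mathrm{sp}\,\sigma(h)$. Take a basis $y_0,\dots,y_{m-1}$ of $\C^m$, put $y_m=\chi y_0$, and prescribe $\sigma(s_j)y_{j-1}=y_j$. As $h$ is cyclically reduced, this defines for each free generator a partial injection of the coordinate lines. Extend each one to an invertible monomial matrix.

\textbf{Step 3.} Since $d\ge2$, there is a non-zero homomorphism $\theta:\Gamma\to\Z$ with $\theta(h)=0$. The support of $p$ is symmetric and generates $\Gamma$, so the maximum $k$ of $\theta$ on it is positive. Let
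\[
q=\sum_{\theta(g)=k}p_g\,g\ne0 .
\]
Suppose that \eqref{lock} holds and that $\chi\in\mathrm{sp}\,\sigma(h)$. For $x\in\C^*$, the representation $\sigma_x(g)=x^{\theta(g)}\sigma(g)$ agrees with $\sigma$ at $h$. Hence $\det\big(x^{-k}(\sigma_x(p)-E)\big)=0$ for all $x$. Letting $x\to\infty$, we obtain
\begin{equation}\label{lock2}
\chi\in\mathrm{sp}\,\sigma(h)\quad\Longrightarrow\quad\det\sigma(q)=0 .
\end{equation}
The energy no longer appears in this condition.

\textbf{Step 4.} Only finitely many $\chi$ satisfy \eqref{lock2}. By residual finiteness, there is a permutation representation $\sigma_0$, of some degree $n$, with $\sigma_0(q)\ne0$ and $\sigma_0(h)\ne\mathrm{Id}$. Amitsur's theorem \cite[Section 3.2]{Row} states that $d$ generic $n\times n$ matrices lie in a division subalgebra of the matrix algebra over the field of rational functions in their entries. The value of $q$ at the generic matrices is non-zero, as it specializes to $\sigma_0(q)$. So it is invertible. Therefore
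\[
\mathcal O=\{\sigma\in\GL_n(\C)^d:\det\sigma(q)\ne0\}
\]
is Zariski open and dense. By Chevalley's theorem, $\Xi=\bigcup_{\sigma\in\mathcal O}\mathrm{sp}\,\sigma(h)$ is constructible in $\C$, hence finite or cofinite. If it were finite, $\Tr\sigma(h)$ would be constant on the irreducible variety $\GL_n(\C)^d$. But this trace equals $n$ at the trivial representation and is smaller at $\sigma_0$. So $\Xi$ is cofinite, while \eqref{lock2} forces $\chi\notin\Xi$.
\end{proof}

On each component of $\R\setminus D_0$, the measure $\mu$ has the analytic and algebraic density $\pi^{-1}\Im R_e^{E+i0}$. This density vanishes either identically or at finitely many points. Let $D$ be the finite set formed by $D_0$, these isolated zeros, and the exceptional energies. Then (AC) holds in every compact interval of $\mathrm{sp}(P)\setminus D$.

\subsection{Decay of the resolvent}

\begin{proposition}\label{p:decay}
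For every $E\in\R\setminus D$ there are $C,c>0$ such that $\|Z_u(z)\|\le Ce^{-c|u|}$ for all words $u$ and all $z$ close enough to $E$ with $\Im z\ge0$.
\end{proposition}

\begin{proof}
For $\Im z>0$, we have $\sum_s\|R^zZ_sw\|^2=\sum_s\|\partial_sR^zw\|^2\le\|R^zw\|^2$. So the map $X\mapsto\sum_sZ_s^*XZ_s$ has spectral radius at most $1$. By continuity, the same holds at $z=E$.

Let $W$ be an irreducible subquotient of $V$ for the family $(Z_s(E))$. The corresponding map on Hermitian forms on $W$ has spectral radius $\varrho\le1$. We claim that $Z_u$ decays exponentially on $W$. This is clear if $\varrho=0$. Otherwise, the Perron--Frobenius theorem for the cone of positive semidefinite forms gives a non-zero form $X\ge0$ with $\sum_sZ_s^*XZ_s=\varrho X$. Its kernel is invariant, hence trivial. So $X$ defines a Hilbert norm on $W$ with
\[
\sum_s\|Z_sw\|^2\le\|w\|^2 .
\]
Suppose that for every $n$ some word $u$ of length $n$ has $\|Z_u\|=1$ in this norm. By compactness and diagonal extraction, there are a unit vector $w_0$ and letters $s_1,s_2,\dots$ such that all $w_j=Z_{s_j\cdots s_1}w_0$ are unit vectors. The displayed inequality then forces \eqref{ray}, although $E$ is not exceptional. Hence $\max_{|u|=n}\|Z_u\|<1$ on $W$ for some $n$, which proves the claim.

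A composition series of $V$ puts all $Z_s(E)$ in block triangular form. Each block of $Z_u(E)$ is a sum of $O(|u|^{\dim V})$ products, each with fewer than $\dim V$ off-diagonal factors. So $Z_u(E)$ decays exponentially on $V$, and $\max_{|u|=n}\|Z_u(E)\|<1/2$ for some $n$. This inequality persists near $E$, and submultiplicativity concludes the proof.
\end{proof}

By \eqref{prod} and compactness, this gives the bound in Theorem \ref{t:free}(a). That bound makes $|(\Im R^z)_g|^2|g|^b$ uniformly bounded. By the Ward identity $\eta\|R^z\delta_e\|^2=\Im R_e^z$, the expression in \eqref{M4} is then $O(\eta)$.

\subsection{Decay of correlations}\label{s:corr}

\begin{proposition}\label{p:corr}
If $(\rho_N)$ is totally expanding and $I\subset\R\setminus D$ is compact, then
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\ \sup_{E\in I}\ \sup_{\xi\in1^\perp,\ \|\xi\|\le1}\ \eta\sum_g|R_g^{E+i\eta}|^2\,|\langle\xi,\rho_N(g)\xi\rangle|^2=0 .
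\]
\end{proposition}

\begin{proof}
Otherwise the expression stays above some $\varepsilon>0$ along sequences $z_n=E_n+i\eta_n\to E\in I$, $N_n\to\infty$ and $\xi_n$. Let $U_n$ be the restriction of $\rho_{N_n}$ to $\cH_n=1^\perp$.

\textbf{Step 1: a compact fixed point.} On $V\otimes\cH_n$, let $A_{n,u}=Z_u(z_n)\otimes U_n(u)$, and consider the linear form $\ell_n(w\otimes\zeta)=\ell_{z_n}(w)\langle\xi_n,\zeta\rangle$. Its norm is bounded in $n$. Define an operator $X_n\ge0$ by
\[
\langle v,X_nv\rangle=\eta_n\sum_u|\ell_n(A_{n,u}v)|^2,
\]
where the sum is over all words. By \eqref{prod}, the value at $v=w\otimes\zeta$ is $\eta_n\sum_g|(R^{z_n}w)(g)|^2|\langle\xi_n,U_n(g)\zeta\rangle|^2$. Hence $\|X_n\|\ge\varepsilon$, and the Ward identity gives $\Tr X_n\le\dim V\cdot\Im R_e^{z_n}\le C$. Splitting off the last letter of $u$ gives
\[
X_n=\eta_n\ell_n^*\ell_n+\sum_sA_{n,s}^*X_nA_{n,s}.
\]

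Pass to the Hilbert space ultraproduct $(U,\cH)$ of the $(U_n,\cH_n)$ along a non-principal ultrafilter. We obtain a non-zero operator $X\ge0$ on $V\otimes\cH$ such that
\begin{equation}\label{fix}
X=\sum_sA_s^*XA_s,\qquad\text{where }A_u=Z_u(E)\otimes U(u).
\end{equation}
Finite orthonormal families in an ultraproduct lift to orthonormal families. This has two consequences. First, $\Tr X\le C$. Second, a projection of finite rank on $\cH$ is an ultralimit of projections of the same rank. By total expansion, the stabilizer in $\Gamma$ of any non-zero finite dimensional subspace of $\cH$ is therefore abelian, and so cyclic.

\textbf{Step 2: a finite dimensional invariant space.} Let $\iota_w\zeta=w\otimes\zeta$ and $\|w\|_*^2=\Tr(\iota_w^*X\iota_w)$. This is a non-zero Hilbert seminorm on $V$, and \eqref{fix} gives $\|w\|_*^2=\sum_s\|Z_sw\|_*^2$. Its kernel $V_0$ is thus invariant, and $X$ vanishes on $V_0\otimes\cH$. Let $W$ be a minimal non-zero invariant subspace of $V/V_0$, with the norm $\|\cdot\|_*$.

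On $W\otimes\cH$ we have $\sum_sA_s^*A_s=1$. The quadratic form of $X$ is represented there by a non-zero trace class operator $Y\ge0$ with $Y=\sum_sA_s^*YA_s$. Let $\cE$ be the top eigenspace of $Y$, which has finite dimension. For $v\in\cE$,
\[
\|Y\|\|v\|^2=\sum_s\langle A_sv,YA_sv\rangle\le\|Y\|\sum_s\|A_sv\|^2=\|Y\|\|v\|^2 .
\]
Equality forces $A_s\cE\subset\cE$ for all $s$.

\textbf{Step 3: few words survive.} Let $\cL$ be the set of non-empty words $u$ with $Z_u\ne0$ on $W$. It is not empty, since $\sum_sZ_s^*Z_s=1$. By irreducibility, for all $u,v\in\cL$ there is a word $x$ with $uxv\in\cL$. The smallest subspace $W'$ with $\cE\subset W'\otimes\cH$ is invariant, so it equals $W$. Thus $A_u\cE\ne0$ for all $u\in\cL$.

Let $L_u\subset\cH$ be the smallest subspace with $A_u\cE\subset W\otimes L_u$. It is non-zero and finite dimensional. Fix $u\in\cL$ for which $\dim L_u$ is minimal. Given $v\in\cL$, choose words $x,y$ with $uxvyu\in\cL$, and put $a=uxvy$. Then
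\[
A_{au}\cE=A_uA_{xvyu}\cE\subset W\otimes L_u,\qquad A_{au}\cE=A_aA_u\cE\subset W\otimes U(a)L_u .
\]
So $L_{au}\subset L_u\cap U(a)L_u$, and minimality gives $U(a)L_u=L_u$. By Step 1, the stabilizer of $L_u$ is a cyclic group $\langle h\rangle$, which does not depend on $v$.

The word $a$ is cyclically reduced, because $au$ is reduced and $a$ begins with $u$. It follows that $h$ is cyclically reduced, and that $a$ is a concatenation of copies of $h$ or of $h^{-1}$. Since $v$ is a subword of $a$, the set $\cL$ has at most $2|h|$ words of each length. For a unit vector $w\in W$, Proposition \ref{p:decay} now gives
\[
1=\sum_{v\in\cL,\ |v|=n}\|Z_vw\|_*^2\le2|h|\,Ce^{-2cn}\qquad\text{for all }n\ge1,
\]
a contradiction.
\end{proof}

\subsection{End of the proof}

Let $I'\subset\R\setminus D$ be compact, let $E_1,E_2\in I'$, and put $z=E_2+i\eta$. Apply \eqref{CS} with $f_1=\IND_{J_{E_1}^\eta}$ and $f_2(x)=2\eta\,\Im\frac1{x-z}\ge\IND_{J_{E_2}^\eta}(x)$. We have $\mu(J_{E_1}^\eta)\le C\eta$, as well as $2|(\Im R^z)_g|^2\le|R_g^z|^2+|R_{g^{-1}}^z|^2$ and $|\phi_N(g^{-1})|=|\phi_N(g)|$. Hence
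\[
\eta^{-1}M_N(J_{E_1}^\eta\times J_{E_2}^\eta)\le C\Big(\eta\sum_g|R_g^z|^2|\phi_N(g)|^2\Big)^{1/2}+o(1).
\]
By Proposition \ref{p:corr}, \eqref{squares} holds in $I'$. Lemma \ref{l:net} gives \eqref{WM} in $I'$, and \eqref{SM} when $I'$ is an interval of $\mathrm{sp}(P)\setminus D$.

Now let $I$ be admissible. Linnell's theorem \cite{Lin} states that, for a right orderable group, every non-zero element of $\C[\Gamma]$ acts injectively on $\ell^2(\Gamma)$. Free groups are right orderable, so $\mu$ has no atom. Let $O$ be a union of small open intervals around the points of $D$, and let $I'=I\setminus O$. The bound on the marginals gives $M_N(I^2\setminus I'^2)\le2\mu_N(O)\to2\mu(O)$, which is arbitrarily small. So \eqref{WM} holds in $I$, and (b) is proved.

For the converse, if $p$ is supported on a cyclic group $H$, then $\nu_\eta(H)=\mu(I)>0$ for all $\eta$. Section \ref{s:necessity} then provides observables which violate \eqref{WM}. \qed

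\section{Applications of the main results}\label{s:app}

\subsection{Random permutations and congruence graphs}

\begin{proposition}\label{p:exp}
Let $\Gamma$ be free. The sequence $(\rho_N)$ is totally expanding in each of the following cases.
\begin{itemize}
\item[(a)] It converges strongly.
\item[(b)] $\Gamma\le\SL_2(\Z)$, and $\rho_N$ is the action on $\SL_2(\F_\ell)$ or on $\mathbb P^1(\F_\ell)$, with $\ell\to\infty$ prime.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that, along a subsequence, projections $\Pi_N$ of rank $m$ with range in $1^\perp$ asymptotically commute with $\rho_N(a)$ and $\rho_N(b)$, where $ab\ne ba$.

(a) Identify the range of $\Pi_N$ with $\C^m$. Along a further subsequence, the compressions of $\rho_N$ converge to a unitary representation $\sigma$ of $\langle a,b\rangle$ with $\|\sigma(q)\|\le\|\lambda(q)\|$ for all $q$. Then $\sigma\otimes\bar\sigma$ is weakly contained in the regular representation, and it contains the trivial one. This contradicts the non-amenability of $\langle a,b\rangle$.

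(b) For large $\ell$, an element $g\ne e$ has at most two fixed points, so $\rho_N$ converges in distribution. By Bourgain and Gamburd \cite{BoG}, the Cayley graphs of $G=\SL_2(\F_\ell)$ with respect to fixed generators of a non-elementary subgroup of $\SL_2(\Z)$ are expanders for large $\ell$. Apply the spectral gap for $\{a,b\}$ to the conjugation action of $G$ on $M_N(\C)$, with the unnormalized Hilbert--Schmidt norm. It gives $\|\Pi_N-\bar\Pi_N\|\to0$, where $\bar\Pi_N$ is the $G$-average of $\Pi_N$.

The operator $\bar\Pi_N\ge0$ has trace $m$, commutes with $G$, and has range in $1^\perp$, which contains no non-zero invariant vector. Non-trivial representations of $G$ have dimension at least $(\ell-1)/2$. So $\|\bar\Pi_N\|\le2m/(\ell-1)$, which contradicts $\|\Pi_N\|=1$.
\end{proof}

Independent uniform permutations converge strongly in probability \cite{BC}. By passing to almost surely convergent subsequences, Theorem \ref{t:free} applies to them. For instance, the supremum of the variance in \eqref{QE}, over all eigenbases and all observables with a given $T$, tends to $0$ in probability.

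\subsection{Hyperbolic Cayley graphs with many automorphisms}

Let $\Gamma$ be hyperbolic, and let $P$ be the adjacency operator of one of its Cayley graphs. Let $n(g)$ be the size of the orbit of $g$ under the graph automorphisms which fix $e$. \emph{If $n(g)\to\infty$ as $|g|\to\infty$ and $\mu$ has no atom in $I$, then (iii) holds.} The corresponding argument in \cite[Section 6.2]{BLS} needs exponential growth of $n(g)$ and a bounded spectral density.

Indeed, an amenable subgroup $H$ is virtually cyclic, so it stays within bounded distance of at most two geodesic rays. It therefore meets each sphere in at most $C_H$ points. As $\nu_\eta$ is constant on orbits, for every $r$,
\[
\nu_\eta(H)\le\nu_\eta(\{|g|\le r\})+\frac{C_H}{\min_{|g|>r}n(g)} .
\]
The first term tends to $0$ with $\eta$ by Wiener's lemma, and the second tends to $0$ as $r\to\infty$.

\subsection{Products and surface groups}

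Let $\Gamma=F\times G$, with $F$ free and $G$ any finitely generated group. Let $p=p_1+p_2$, where $p_1\in\C[F]$ is as in Theorem \ref{t:free} and $p_2=p_2^*\in\C[G]$ is arbitrary. For $I$ large enough, $\psi_u$ is a tensor product, so $\nu_\eta$ projects onto the occupation measure $\nu_\eta^1$ of $p_1$. Taking $\ell^2$-norms along $G$ gives $\|\lambda(\nu_\eta)\|\le\|\lambda(\nu_\eta^1)\|$. The latter tends to $0$, by Theorem \ref{t:free} and Section \ref{s:necessity} applied to any totally expanding sequence for $F$. So (ii) holds on the whole spectrum. For $G=\SL_3(\Z)$, the group $\Gamma$ does not have RD.

Orientable surface groups are right orderable. By Linnell's theorem, Theorem \ref{t:weak}(b) applies to every non-constant $p$ on them, on the whole spectrum. Condition (AC) is raised as an open problem for these groups in \cite{BLS}; see \cite{Bor} for logarithmic regularity of their spectral measures.

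\section{Necessity of the assumptions}\label{s:nec}

\subsection{Theorem \ref{t:free} fails on virtually free groups}

Let $\Gamma=\Z_2*\Z=\langle s,a\mid s^2\rangle$. The element $v=(e+is)/\sqrt2$ is unitary in $\C[\Gamma]$. Set $p=v(a+a^{-1})v^*$. Its support contains $a$ and $sa$, so it generates $\Gamma$. Its spectral measure is the arcsine law, so (AC) holds in every compact interval of $(-2,2)$.

For $n\ne0$, the coefficient $f(P)_{a^n}$ is half of the corresponding coefficient for the adjacency operator of $\Z$. For $n=0$ the two are equal. Hence $\nu_\eta(\langle a\rangle)\ge\mu(I)/4$, and for every $(\rho_N)$ some observables violate \eqref{WM}. For the same reason, \eqref{M4} fails as it does on $\Z$, although $\Gamma$ is non-amenable and has RD.

\subsection{A spectral gap cannot replace total expansion}

Let $\Gamma$ be free on $a,b$. Let $\rho_N$ be the product of a strongly convergent action with the action on $\{\pm1\}$ in which $a$ acts trivially and $b$ changes the sign. On $1^\perp$, the norm of $\rho_N(a+a^{-1}+b+b^{-1})$ tends to $2\sqrt3$. So the Schreier graphs are asymptotically Ramanujan.

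Let $K_N$ be multiplication by the second coordinate, so that $\langle K_N\rangle=0$. Put
\[
x=e+a+a^{-1}+b-b^{-1},\qquad p=xx^* .
\]
The support of $p$ contains $a$ and $ba$, so it generates $\Gamma$. Since $K_N\rho_N(x^*)=\rho_N(x)K_N$, the matrix $Q_N=\rho_N(x)K_N$ is self-adjoint and $Q_N^2=P_N$. Let $(\varphi_\alpha)$ be an eigenbasis of $Q_N$, hence of $P_N$. By Cauchy--Schwarz,
\[
\frac1N\sum_\alpha|\langle\varphi_\alpha,K_N\varphi_\alpha\rangle|^2\ge\frac{(N^{-1}\Tr Q_NK_N)^2}{N^{-1}\Tr Q_N^2}\longrightarrow\frac15 .
\]
Thus even quantum ergodicity fails.

\end{document}
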